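# Products of distances with superlinearly many local minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Catanese and Di Scala showed that the product of the distances to $r$ points of $\mathbb R^3$ can have $r/3$ non-global local minima. They conjectured that the number of such minima in $\mathbb R^N$ is bounded by a linear function of $r$. We disprove this conjecture in every fixed dimension $N\ge5$. In every dimension $N\ge3$ we also raise the lower bound from $r/3$ to $r-2$, for all $r\ge4$.

## 1. Known results and new results

For points $W=(w_1,\dots,w_r)$ in $\mathbb R^N$ put
$$f_W(x)=\sum_{j=1}^r\log|x-w_j|^2,\qquad x\in\mathbb R^N\setminus W .$$
The local minima of $f_W$ are the non-global local minima of $\prod|x-w_j|^2$. Let $M(r,N)$ be their largest possible number, over all configurations of $r$ distinct points for which $f_W$ is a Morse function. Bézout's theorem gives $M(r,N)\le(2r-1)^N$.

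Bauer, Catanese and Di Scala [BCD] proved the following for non-coplanar points.

- The critical points of $f_W$ are isolated, and the Hessian at each has at least $N-1$ positive eigenvalues.
- If $f_W$ is Morse and has $h$ local minima, its other critical points are exactly $r+h-1$ saddles of index one.
- The number $h$ is unbounded: $M(4,3)\ge1$, and $M(3h,3)\ge h$ for $h\ge2$.

They asked for the value of $M(r,N)$ and conjectured, in their introduction, a linear bound $h\le c_1r+c_2$. I know of no later improvement of their lower bound, in any dimension.

There has been more work on other kernels. For positive Coulomb charges in $\mathbb R^3$, the set of equilibria is finite [EP], and the constructions in [EFO] and [ABK] give asymptotically $25/7$ and $10$ equilibria per charge. Sums of isotropic Gaussians can have superlinearly many modes [EFR]. These results do not bound $M(r,N)$.

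**Theorem A.** For every fixed $N\ge5$,
$$\lim_{r\to\infty}\frac{M(r,N)}{r}=\infty .$$

Thus the conjecture is false, even if its constants may depend on the dimension.

**Theorem B.** For all $N\ge3$ and $r\ge4$, we have $M(r,N)\ge r-2$.

I do not obtain a rate of growth in Theorem A, and I do not decide whether a linear bound holds for $N=3$ or $N=4$.

**Idea of the proof of Theorem A.** We first work with periodic configurations. A sparse, distant row of points acts like a uniformly charged line. It costs very few points per unit length, yet its position is a parameter acting on all periods at once.

Two discrete helices, with $O(k^3)$ points per period, create an almost level valley. Its complexification is close to a polynomial curve of degree $k^2+1$. Because this degree is high, the distant rows can control the first $k^4$ Fourier coefficients of the height of the valley. We cancel all but the last of them and obtain $k^4$ minima per period.

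## 2. From periodic to finite configurations

A *trap* for a continuous function $f$ is a compact set $T$ in its domain whose *depth* $\min_{\partial T}f-\min_Tf$ is positive. A trap contains a local minimum in its interior. It remains a trap if we add to $f$ a constant and a continuous function whose supremum norm is less than half the depth.

**Lemma 1.** Let $W$ consist of $r$ points of $\mathbb R^N$, with repetitions allowed. If $f_W$ has $h$ pairwise disjoint traps, then $M(r',N')\ge h$ for all $r'\ge r$ and $N'\ge N$.

*Proof.* On $\mathbb R^N\times\mathbb R^{N'-N}$, the function $f_W(x,x')$ increases strictly with $|x'|$. So each trap $T$ gives a trap $T\times\{|x'|\le1\}$. Adding $r'-r$ distant points changes the potential on the traps by a constant plus an arbitrarily small function. A small perturbation then makes the points distinct.

Finally we use transversality, as in [BCD]. The derivative of $\nabla f_W(x)$ with respect to $w_1$ is $-2|x-w_1|^{-2}(I-2uu^T)$, where $u=(x-w_1)/|x-w_1|$. This matrix is invertible. Hence $f_W$ is Morse for almost every $w_1$, and a small move of $w_1$ preserves the traps. ∎

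Write $x=(t,y)\in\mathbb R\times\mathbb R^{N-1}$. The *string* through $(a,b)$ with period $2\pi n$ is the set $\{(a+2\pi nl,b):l\in\mathbb Z\}$. With $\rho=|y-b|$, we define its potential to be
$$\log\Big(2\cosh\frac\rho n-2\cos\frac{t-a}n\Big)=\frac\rho n+\log\big|1-e^{(i(t-a)-\rho)/n}\big|^2. \tag{1}$$
For a positive integer $n$, a string of period $2\pi$ is a union of $n$ strings of period $2\pi n$. Its potential is the sum of theirs, because $\prod_{\omega^n=1}(1-\omega X)=1-X^n$.

**Lemma 2.** Let $U$ be the sum of the potentials of $J$ strings of period $2\pi n$ in $\mathbb R^N$. If $U$ has $h$ pairwise disjoint traps in the slab $0<t<2\pi n$, then
$$\liminf_{r\to\infty}M(r,N)/r\ge h/J .$$

*Proof.* By scaling we may assume $n=1$. Let the strings pass through $v_j=(a_j,b_j)$, and put $e=(1,0)$. For a large integer $\Lambda$ and $1\le\nu\le\Lambda$, set
$$\theta_\nu=\frac{(2\nu-1)\pi}{2\Lambda},\qquad t_\nu=-\cos\theta_\nu,\qquad s_\nu=\frac{\sin\theta_\nu}{2\Lambda}.$$
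Let $W$ consist of the $J\Lambda$ points $t_\nu e+s_\nu v_j$.

Fix $0<\eta<1/2$ and let $\Lambda\to\infty$. All estimates below are uniform for $\eta\Lambda\le\nu\le(1-\eta)\Lambda$. For $1\le\nu+l\le\Lambda$ put
$$d_l=(t_{\nu+l}-t_\nu)/s_\nu,\qquad \tau_l=s_{\nu+l}/s_\nu .$$
For fixed $l$ we have $d_l\to2\pi l$ and $\tau_l\to1$. For all $l$ we have $|d_l|\ge c|l|$ and $\tau_l\le C$, with positive constants depending only on $\eta$.

The $t_\nu$ are the zeros of the Chebyshev polynomial of degree $\Lambda$. Its differential equation gives Stieltjes' relation
$$\sum_{\mu\ne\nu}\frac1{t_\nu-t_\mu}=\frac{t_\nu}{2(1-t_\nu^2)}.$$
Hence $\sum_{l\ne0}1/d_l\to0$. For $x=(t,y)$ in a compact subset of the domain of $U$, it follows that $f_W(t_\nu e+s_\nu x)$ equals
$$\sum_{j=1}^J\Big[\log|x-v_j|^2+\sum_{l\ne0}\Big(\log\frac{|x-d_le-\tau_lv_j|^2}{d_l^2}+\frac{2(t-\tau_la_j)}{d_l}\Big)\Big],$$
up to a term independent of $x$ and an error $o(1)$.

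For large $|l|$ the inner summand is $O(l^{-2})$, uniformly in $\Lambda$. So we may pass to the limit term by term. Put $\zeta_j=t-a_j+i|y-b_j|$. By Euler's product for the sine, the $j$-th bracket converges uniformly to
$$\log\Big|\zeta_j\prod_{l\neq0}\Big(1-\frac{\zeta_j}{2\pi l}\Big)e^{\zeta_j/(2\pi l)}\Big|^2=\log|2\sin(\zeta_j/2)|^2 .$$
This is the potential (1) of the $j$-th string.

Therefore, for large $\Lambda$, each of the given traps $T$ yields a trap $t_\nu e+s_\nu T$ of $f_W$. Since $d_1\to2\pi$, this trap lies in the slab $t_\nu<t<t_{\nu+1}$. We obtain at least $((1-2\eta)\Lambda-1)h$ disjoint traps. Apply Lemma 1 with $\Lambda=\lfloor r/J\rfloor$, and then let $\eta\to0$. ∎

## 3. Two lemmas on Taylor polynomials

For $q,p\in\mathbb C^2$ write $q\cdot p=q_1p_1+q_2p_2$. For $b\in\mathbb C^2\setminus\{0\}$ put
$$\rho_b(q,p)=\sqrt{(q-b)\cdot(p-\bar b)},$$
using the principal square root. This function is holomorphic near the set $|q|,|p|\le|b|/4$, and it satisfies
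$$\rho_b(y,\bar y)=|y-b|,\qquad \overline{\rho_b(q,p)}=\rho_b(\bar p,\bar q). \tag{2}$$
It is positively homogeneous of degree one in $(b,q,p)$. Hence, on that set,
$$\text{the derivatives of $\rho_b$ of order $j$ are } O(|b|^{1-j}). \tag{3}$$

Let $\mathcal P_d$ denote the space of complex polynomials in two variables that have degree at most $d$ and no constant term.

**Lemma 3.** For every integer $E\ge1$ there are an integer $n$, a neighbourhood $\mathcal O$ of $0$ in $\mathcal P_E$, and continuous maps $v_1,\dots,v_n:\mathcal O\to\mathbb C^2\setminus\{0\}$ such that
$$\sum_{l=1}^n\big(\rho_{v_l(H)}(q,0)-|v_l(H)|\big)=H(q)+O(|q|^{E+1})$$
as $q\to0$, uniformly for $H\in\mathcal O$.

*Proof.* The Taylor polynomial of degree $E$ of $\rho_v(q,0)-|v|$ is
$$\Theta(v)=\sum_{j=1}^E\binom{1/2}{j}|v|^{1-2j}(-\bar v\cdot q)^j\in\mathcal P_E .$$
We claim that the images of the differentials $d\Theta_v$, for $v\neq0$, span $\mathcal P_E$ over $\mathbb R$. Otherwise some nonzero real linear functional of $\Theta(v)$ is constant on $\mathbb C^2\setminus\{0\}$. On the unit sphere this function has the form $\operatorname{Re}\sum_{1\le|\alpha|\le E}c_\alpha\bar v^\alpha$, with the $c_\alpha$ not all zero. This is a nonconstant harmonic polynomial, so it cannot be constant on the sphere. The claim follows.

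Choose finitely many points $v$ whose differentials already span. Replace each by all its multiples $\omega v$ with $\omega^{E+1}=1$. At the resulting tuple, the map $(v_1,\dots,v_n)\mapsto\sum\Theta(v_l)$ vanishes and is a submersion. A local right inverse gives the required maps. ∎

**Lemma 4.** Let $k\ge3$, let $c_1,c_2,c_3$ be nonzero, and put
$$\phi_1(z)=c_1z+c_2z^k,\qquad \phi_2(z)=c_3z\,\phi_1(z)^k .$$
For each $1\le j\le k^4$ there is $\Pi_j\in\mathcal P_{3k^2}$ with
$$\Pi_j(\phi_1,\phi_2)\equiv z^j \pmod{z^{k^4+1}}.$$

*Proof.* Let $\mathcal B=\mathbb C[\phi_1,\phi_2]\subset\mathbb C[z]$. For $0\le i\le k$,
$$z^i\phi_1^{k^2}=c_3^{-i}\phi_2^{\,i}\,\phi_1^{k^2-ki}\in\mathcal B .$$
Since $1,z,\dots,z^{k-1}$ generate $\mathbb C[z]$ as a $\mathbb C[\phi_1]$-module, we get $\phi_1^{k^2}\mathbb C[z]\subset\mathcal B$. The same identities give
$$\phi_1^{k^2+1}=c_1c_3^{-1}\phi_2\,\phi_1^{k^2-k}+c_2c_3^{-k}\phi_2^{\,k}.$$
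Thus $\mathcal B$ is spanned by the products $\phi_1^a\phi_2^b$ with $0\le a\le k^2$ and $b\geq 0$.

The degrees $ka+(k^2+1)b$ of these products are pairwise distinct, because $k$ and $k^2+1$ are coprime. So an element of $\mathcal B$ of degree at most $k^4+k^3$ involves only products with $b\le k^2+k$, and hence with $a+b\le3k^2$. If the element vanishes at $z=0$, the constant product does not occur.

Apply this to the elements
$$\phi_1^{\,j}\quad(1\le j\le k^2),\qquad z^{j-k^2}\phi_1^{k^2}\quad(k^2<j\le k^4).$$
The $j$-th of them vanishes to order exactly $j$ at $0$. Suitable linear combinations therefore give the $\Pi_j$. ∎

## 4. Proof of Theorem A

Fix an integer $k\ge3$. We shall prove
$$\liminf_{r\to\infty}\frac{M(r,5)}r\ \ge\ \frac{k^4}{92k^3+1}. \tag{4}$$
Since $k$ is arbitrary, this proves Theorem A for $N=5$. Lemma 1 then gives all $N\ge5$, because small balls about nondegenerate minima are traps.

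### Step 1. The configuration

Put
$$K=k^4,\qquad D=3k^2,\qquad E=15k^3,\qquad A=46k^3 .$$
Take $n$ and the maps $v_l$ from Lemma 3 for this $E$. Take the polynomials $\Pi_j$ from Lemma 4 for the constants
$$c_1=\frac{8\kappa}7,\qquad c_2=\frac47,\qquad c_3=\frac{8\kappa^{k+1}}{5\,k!},\qquad\text{where }\kappa=\frac1{2\sqrt2}.$$
Let $B\subset\mathbb C^K$ be the closed ball of radius one centred at $e_K=(0,\dots,0,1)$. For $\xi\in B$ put $\Pi_\xi=\sum\xi_j\Pi_j$.

These data, including $n$, depend only on $k$. We now introduce a small parameter $\varepsilon>0$ and set
$$R=\varepsilon^{2-2k},\qquad \sigma=\varepsilon^E,\qquad \lambda=Re^{-R}/\varepsilon .$$
All limits and $O$-estimates below refer to $\varepsilon\to0$ with $k$ fixed. They are uniform in $\xi\in B$.

Identify $\mathbb R^5$ with $\mathbb R\times\mathbb C^2$. The *helix* with radii $\beta=(\beta_1,\beta_2)$ and frequencies $m=(m_1,m_2)$ consists of the $A$ strings of period $2\pi$ through the points
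$$\big(a;\ \beta_1e^{im_1a},\ \beta_2e^{im_2a}\big),\qquad a=2\pi j/A,\quad 0\le j<A .$$
Write $L=|\beta|$. We use the following two helices.

| | $L$ | $\beta$ | $m$ |
|---|---|---|---|
| Helix 1 | $R$ | $(R/\sqrt2,\ R/\sqrt2)$ | $(1,\ k+1)$ |
| Helix 2 | $R-\log R$ | $(\sqrt R,\ \sqrt{L^2-R})$ | $(k,\ 3k)$ |

Next define $H_\xi\in\mathcal P_D\subset\mathcal P_E$ by
$$H_\xi(q)=nA\,\sigma R^{-2}\,\Pi_\xi\big(R^2\varepsilon^{-1}q_1,\ R^2\varepsilon^{-k-1}q_2\big). \tag{5}$$
We have $R^2\varepsilon^{-k-1}=\varepsilon^{3-5k}$ and $E=5kD$, so $H_\xi\to0$. The vectors $v_l=v_l(H_\xi)$ are therefore defined for small $\varepsilon$. They are continuous in $\xi$ and tend to fixed nonzero vectors.

Add $n$ *distant strings* of period $2\pi n$ through the points $(0,R^2v_l)$. Let $U$ be the total potential of the two helices and the distant strings.

### Step 2. Complexification

For each helix define
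$$\psi(X,q,p)=\rho_\beta(q,p)-L+\log\big(1-Xe^{L-\rho_\beta(q,p)}\big).$$
Let $\Psi$ be the average, over the $A$ values of $a$, of
$$\psi\big(Xe^{-ia};\ q_1e^{-im_1a},q_2e^{-im_2a};\ p_1e^{im_1a},p_2e^{im_2a}\big).$$
This substitution turns $\rho_\beta$ into $\rho_b$, where $(a,b)$ is the corresponding point of the helix. The Taylor series of $\Psi$ consists of exactly those terms $X^dq^\alpha p^{\alpha'}$ of $\psi$ for which
$$d+m\cdot\alpha-m\cdot\alpha'\equiv0\pmod A. \tag{6}$$
Write $\Psi_1,\Psi_2$ for the functions belonging to the two helices. For the distant strings put
$$S(q,p)=\frac1{nA}\sum_{l=1}^n\big(\rho_{R^2v_l}(q,p)-R^2|v_l|\big).$$

Let $\Omega=\{z\in\mathbb C:\lambda/2<|z|<2\}$. For $z\in\Omega$ and $|q|,|p|<3$, define the holomorphic function
$$V(z,q,p)=\Psi_1\Big(\frac{\varepsilon z}R,q,p\Big)+\Psi_2(\varepsilon z,q,p)+S(q,p)+\frac1A\sum_{(a,b)}\log\Big(1-\frac\lambda z\,e^{ia-\rho_b(q,p)}\Big). \tag{7}$$
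The last sum runs over the $2A$ strings of the helices. It is $O(Re^{-R})$ on the whole domain.

If $z=\lambda e^{it}$, the first argument of each $\Psi$ in (7) equals $e^{it-L}$, with the $L$ of that helix. So (1) and (2) give, for real $t$ and $|y|\le1$,
$$A^{-1}U(t,y)=\text{const}+V(\lambda e^{it},y,\bar y)+O(e^{-cR^2}), \tag{8}$$
where $c>0$ depends only on $k$. The error comes from the logarithmic term on the right of (1) for the distant strings.

### Step 3. A scaling limit

Introduce new variables $Q,P\in\mathbb C^2$ by
$$q_1=\varepsilon Q_1,\qquad q_2=\varepsilon^{k+1}Q_2,\qquad p_1=\sigma R\varepsilon^{-1}P_1,\qquad p_2=\sigma R\varepsilon^{-k-1}P_2 .$$
For bounded $(Q,P)$ we have
$$q_ip_i=\sigma R\,Q_iP_i,\qquad |p|=O(\sigma\varepsilon^{1-3k}),\qquad |p|^2=o(\sigma). \tag{9}$$

**Claim.** Uniformly for $z\in\Omega$ and bounded $(Q,P)$, we have $\sigma^{-1}V=G+o(1)$, where
$$G=\tfrac78P_1\big(Q_1-c_1z-c_2z^k\big)+\tfrac58P_2\big(Q_2-c_3zQ_1^k\big)+\Pi_\xi(Q).$$

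*Proof.* The last term of (7) is $o(\sigma)$. We treat the other terms in turn.

*Reduction for the helices.* Put $\tilde q_1=q_1$ for Helix 1, and $\tilde q_1=q_1/\sqrt R=\varepsilon^kQ_1$ for Helix 2. We have
$$\rho_\beta^2=L^2-\beta\cdot(q+p)+q\cdot p. \tag{10}$$
In both cases $\rho_\beta-L$ is therefore bounded, independently of $\varepsilon$, when $(\tilde q_1,q_2,p)$ lies in the unit polydisc. So $\psi$ is holomorphic and uniformly bounded on a fixed polydisc in the variables $(X,\tilde q_1,q_2,p)$. We use Cauchy's estimates in these variables.

The terms of degree at least two in $p$ contribute $O(|p|^2)=o(\sigma)$.

Give $X,\tilde q_1,q_2$ the weights $1,m_1,m_2$. In both cases a variable of weight $w$ has size $O(\varepsilon^{w/3})$. Hence the terms with $|\alpha'|\le1$ and $d+m\cdot\alpha\ge A$ contribute
$$O\Big(\sum_{w\ge A}(w+1)^3(C\varepsilon^{1/3})^w\Big)=O(\varepsilon^{A/3})=o(\sigma).$$

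Since $m_1,m_2<A$, condition (6) leaves only the terms with $|\alpha'|\le1$ and $d+m\cdot\alpha=m\cdot\alpha'$. The constant term is zero. From (10) we obtain the following coefficients of $\psi$:
$$[q_ip_i]\,\psi=\frac1{2L}-\frac{\beta_i^2}{4L^3},\qquad [X^dp_1]\,\psi=-\frac{\beta_1}{2L}\quad(d\ge1). \tag{11}$$

*Helix 1.* Here $X=\varepsilon z/R$, and the remaining monomials are
$$q_1p_1,\qquad q_2p_2,\qquad Xp_1=\sigma zP_1,$$
$$X^dq_1^{k+1-d}p_2=\sigma R^{1-d}z^dQ_1^{k+1-d}P_2\qquad(0\le d\le k+1).$$
In the last family, the terms with $d\ge2$ are $o(\sigma)$. So is the term with $d=0$, whose coefficient is $O(R^{-k-1})$ by (3). Since $L-\rho_\beta\to\kappa(q_1+q_2+p_1+p_2)$, the coefficient for $d=1$ tends to $-\kappa^{k+1}/k!$. Together with (11), this gives
$$\sigma^{-1}\Psi_1=\tfrac38Q_1P_1+\tfrac38Q_2P_2-\kappa zP_1-\frac{\kappa^{k+1}}{k!}\,zQ_1^kP_2+o(1).$$

*Helix 2.* Here $X=\varepsilon z$, and the remaining monomials are
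$$q_1p_1,\qquad q_2p_2,\qquad X^kp_1=\sigma\sqrt R\,z^kP_1,\qquad X^{k(3-j)}\tilde q_1^{\,j}p_2\quad(0\le j\le3).$$
Those in the last family have bounded coefficients and size $O(\varepsilon^{3k}|p|)=O(\varepsilon\sigma)$. Since $L/R\to1$, formula (11) gives
$$\sigma^{-1}\Psi_2=\tfrac12Q_1P_1+\tfrac14Q_2P_2-\tfrac12z^kP_1+o(1).$$

*The distant strings.* By homogeneity, Lemma 3 and (5), the Taylor polynomial of degree $E$ of $S(q,0)$ is exactly $\sigma\Pi_\xi(Q)$. The remainder is $O\big(R^2(\varepsilon/R^2)^{E+1}\big)=o(\sigma)$.

By (2),
$$\partial_{p_i}S(0,0)=\overline{\partial_{q_i}S(0,0)}=O(\sigma\varepsilon^{-k-1}).$$
By (3), the second derivatives of $S$ are $O(R^{-2})$. Using (9) and $k\ge3$, we obtain
$$S(q,p)-S(q,0)=O\big((\sigma\varepsilon^{-k-1}+\varepsilon R^{-2})|p|\big)=\sigma\,O\big(\varepsilon^{E-4k}+\varepsilon^{k-2}\big)=o(\sigma).$$
Thus $\sigma^{-1}S=\Pi_\xi(Q)+o(1)$. Adding the three contributions proves the claim. ∎

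### Step 4. Choosing the distant strings

For $|z|\le2$ and $\xi\in B$, the polynomial $G$ has exactly one critical point in $(Q,P)$. Indeed, $\partial_PG=0$ means $Q=(\phi_1(z),\phi_2(z))$. The equation $\partial_QG=0$ is then an invertible triangular linear system for $P$.

The Hessian $\mathcal H$ at this point is invertible, since $\partial_P^2G=0$ and $\det\partial_P\partial_QG=35/64$. The critical value is $\Pi_\xi(\phi_1(z),\phi_2(z))$.

By the Claim and Cauchy's estimates, the $(Q,P)$-derivatives of $\sigma^{-1}V-G$ also tend to zero uniformly. The set $\{|z|\le2\}\times B$ is compact. Hence, for small $\varepsilon$ and all $(z,\xi)\in\Omega\times B$, the map
$$\mathrm{id}-\mathcal H^{-1}\nabla_{Q,P}(\sigma^{-1}V)$$
is a contraction of a ball of fixed small radius about the critical point of $G$.

Its fixed point is a nondegenerate critical point of $\sigma^{-1}V$, at distance $o(1)$ from that of $G$. It is continuous in $(z,\xi)$, and it is holomorphic in $z$ by the implicit function theorem. Let $\Gamma_\xi(z)$ be the corresponding critical value of $\sigma^{-1}V$. Then $\Gamma_\xi$ is holomorphic on $\Omega$, and
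$$\Gamma_\xi(z)=\Pi_\xi(\phi_1(z),\phi_2(z))+o(1)$$
uniformly on $\Omega$.

Expand $\Gamma_\xi(z)=\sum_{j\in\mathbb Z}\gamma_j(\xi)z^j$, and compute the coefficients by integration over $|z|=1$. They are continuous in $\xi$, and they are bounded independently of $j$, $\xi$ and $\varepsilon$. By Lemma 4,
$$\gamma(\xi):=(\gamma_1(\xi),\dots,\gamma_K(\xi))=\xi+o(1).$$
For small $\varepsilon$, the map $\xi\mapsto e_K+\xi-\gamma(\xi)$ therefore sends $B$ into itself. Brouwer's fixed point theorem gives $\xi\in B$ with
$$\gamma_1=\dots=\gamma_{K-1}=0,\qquad\gamma_K=1. \tag{12}$$
These equalities are exact. We fix this $\xi$ and write $\Gamma=\Gamma_\xi$.

### Step 5. Returning to real points

Let $z=\lambda e^{it}$ with $t$ real. Then all logarithmic terms in $V$, including those inside $\Psi_1$ and $\Psi_2$, are $O(Re^{-R})$ for $|q|,|p|<3$. So are their second derivatives for $|q|,|p|\le2$.

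By (6), the only quadratic monomials in $\Psi_i(0,q,p)$ are $q_1p_1$ and $q_2p_2$. It follows from (3) and (11) that the $(q,p)$-Hessian of $RV$ converges, uniformly for real $t$ and $|q|,|p|\le2$, to the constant invertible Hessian of
$$\tfrac78q_1p_1+\tfrac58q_2p_2 .$$
For small $\varepsilon$ this has two consequences.

First, $\nabla_{q,p}V$ is injective on the convex set $|q|,|p|\le2$. So the critical point found in Step 4, which has $(q,p)=o(1)$, is the only one there. By (2), we have $\overline{V(z,q,p)}=V(z,\bar p,\bar q)$ when $|z|=\lambda$. Uniqueness then forces $p=\bar q$ at the critical point.

Second, the real function
$$u(t,y)=V(\lambda e^{it},y,\bar y)$$
has $y$-Hessian at least $R^{-1}I$ on $|y|\le1$. It has a critical point in $y$ at some $y=o(1)$, with value $\sigma\Gamma(\lambda e^{it})$. Therefore
$$\min_{|y|\le1}u(t,y)=\sigma\Gamma(\lambda e^{it}),\qquad \min_{|y|=1}u(t,y)\ge\sigma\Gamma(\lambda e^{it})+\frac1{4R}. \tag{13}$$

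In particular $\Gamma(\lambda e^{it})$ is real, so its negative Fourier coefficients are the conjugates of its positive ones. By (12) and the uniform bound on the $\gamma_j$,
$$\Gamma(\lambda e^{it})=\gamma_0+2\operatorname{Re}\sum_{j\ge1}\gamma_j\lambda^je^{ijt}=\gamma_0+2\lambda^K\big(\cos Kt+O(\lambda)\big). \tag{14}$$

Consider the sets
$$T_j=\Big\{(t,y):\ \Big|t-\frac{(2j+1)\pi}K\Big|\le\frac\pi{2K},\ |y|\le1\Big\},\qquad 0\le j<nK .$$
They are pairwise disjoint and lie in the slab $0<t<2\pi n$. On each $t$-interval, $\cos Kt$ equals $-1$ at the centre and $0$ at the ends. So (13) and (14) show that, for small $\varepsilon$, each $T_j$ is a trap for $u$ of depth at least $\sigma\lambda^K$.

We have $\sigma\lambda^K\ge\varepsilon^Ee^{-KR}$. The error $O(e^{-cR^2})$ in (8) is therefore $o(\sigma\lambda^K)$, and each $T_j$ is a trap for $U$.

Finally, split each of the $2A$ helix strings into $n$ strings of period $2\pi n$. Then $U$ is the potential of $(2A+1)n$ strings of that period, and it has $Kn$ disjoint traps in one period. Lemma 2 gives the lower bound $K/(2A+1)$, which is (4). This proves Theorem A. ∎

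## 5. Proof of Theorem B

We use Geyer's solution of the Crofoot–Sarason conjecture.

**Theorem** ([G, Theorem 1]). For every $d>1$ there are a complex polynomial $g$ of degree $d$ and distinct points $Z_1,\dots,Z_{d-1}$ with $g'(Z_j)=0$ and $\overline{g(Z_j)}=Z_j$.

Take $d=r-1$, choose a polynomial $P$ with $P'=-g$, and put
$$\Phi(Z)=|Z|^2+2\operatorname{Re}P(Z).$$
Near $Z_j$ we have $\Phi(Z)=\Phi(Z_j)+|Z-Z_j|^2+O(|Z-Z_j|^3)$. So $\Phi$ has at least $r-2$ strict local minima.

Substituting $\alpha Z+\beta$ for $Z$ and dividing by $|\alpha|^2$ preserves the form of $\Phi$. It multiplies the leading coefficient of $P$ by $\alpha^r/|\alpha|^2$, and a suitable $\beta$ removes the term of degree $r-1$. After dropping a constant, we may therefore assume
$$P(Z)=-Z^r+\sum_{l=1}^{r-2}a_lZ^l .$$

Let $\omega_1,\dots,\omega_r$ be the $r$-th roots of unity. Since $r\ge4$, there are real numbers $b_j$ with
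$$\sum b_j=0,\qquad\sum b_j\omega_j=0,\qquad\sum b_j^2=1 .$$
Put $\mu_l=\sum_jb_j^2\bar\omega_j^{\,l}$. For small $(z,s)\in\mathbb C\times\mathbb R$, expanding $|1-z\bar\omega_j|^{-2}$ gives
$$\sum_j\frac{(b_j-s)^2}{|z-\omega_j|^2}=1+2\operatorname{Re}(\mu_1z+\mu_2z^2)+|z|^2+rs^2+O\big((|z|+|s|)^3\big). \tag{15}$$

For small $\varepsilon>0$ put $\eta=\varepsilon^{(r-2)/2}$ and
$$F(z)=1+\varepsilon^rP(z/\varepsilon)-\eta^2(\mu_1z+\mu_2z^2).$$
This polynomial has degree $r$ and leading coefficient $-1$. Its coefficients differ from those of $1-z^r$ by $O(\varepsilon^2)$, so its roots are $\zeta_j=\omega_j+O(\varepsilon^2)$. Let $W$ consist of the points
$$w_j=(\zeta_j,\eta b_j)\in\mathbb C\times\mathbb R=\mathbb R^3 .$$

For bounded $(Z,Y)\in\mathbb C\times\mathbb R$ we have
$$f_W(\varepsilon Z,\eta\varepsilon Y)=\log|F(\varepsilon Z)|^2+\sum_j\log(1+\eta^2u_j),\qquad u_j=\frac{(b_j-\varepsilon Y)^2}{|\varepsilon Z-\zeta_j|^2}.$$
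Since $F(\varepsilon Z)=1+O(\varepsilon^{r-1})$, the first term equals
$$2\varepsilon^r\operatorname{Re}P(Z)-2\eta^2\operatorname{Re}(\mu_1\varepsilon Z+\mu_2\varepsilon^2Z^2)+O(\varepsilon^{2r-2}).$$

Let $u_j^0$ be the value of $u_j$ at $Z=Y=0$. Then $u_j-u_j^0=O(\varepsilon)$, so
$$\log(1+\eta^2u_j)-\log(1+\eta^2u_j^0)=\eta^2(u_j-u_j^0)+O(\eta^4\varepsilon).$$
Here $\eta^4\varepsilon=\varepsilon^{2r-3}=O(\varepsilon^{r+1})$, because $r\ge4$. Replacing $\zeta_j$ by $\omega_j$ changes $u_j-u_j^0$ by $O(\varepsilon^3)$. We may therefore apply (15). The terms containing $\mu_1$ and $\mu_2$ cancel, and we obtain
$$\varepsilon^{-r}\big(f_W(\varepsilon Z,\eta\varepsilon Y)-f_W(0,0)\big)=\Phi(Z)+rY^2+O(\varepsilon).$$

The function $\Phi(Z)+rY^2$ has at least $r-2$ strict local minima, hence $r-2$ disjoint traps. So does $f_W$ for small $\varepsilon$. Lemma 1 completes the proof. ∎
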